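\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bg}{{\boldsymbol\gamma}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sz}{sz}

\begin{document}

\title[Common values of nearly linear recurrence sequences]
{On common values of nearly linear recurrence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nearly linear recurrence sequence (nlrs) satisfies a linear recurrence up to a
bounded error. Akiyama, Evertse and Peth\H{o} found a Binet-type formula for nlrs
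with separable characteristic polynomial, and deduced that two nlrs with
multiplicatively independent, real algebraic dominating roots have few common
values. We allow multiple roots and any number of complex roots of maximal
modulus. If the roots of maximal modulus of two non-degenerate nlrs are algebraic,
and are not related in an explicit way, then the first $N$ terms of the sequences
have $O(\log\log N)$ values in common. We also treat related sequences, and prove
the bound $O(\log\log N)$ for the number of zeros of a single sequence. For
arbitrary complex roots the number of common values is $o(N)$, which is best
possible. The main tool is a new estimate for small sums of elements of a finitely
generated multiplicative group, in which the number of exceptional ranges of
heights does not depend on the quality of the approximation.
\end{abstract}

\maketitle

\section{Introduction}

If the output of a linear recursion is rounded to an integer at every step, as in
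a shift radix system, the result is in general not a linear recurrence sequence
(lrs). To study such sequences, Akiyama, Evertse and Peth\H{o} \cite{AEP}
introduced the following class. Let a polynomial $\sum_i B_ix^i\in\C[x]$ send a
complex sequence $(a_n)_{n\ge0}$ to $(\sum_i B_ia_{n+i})_{n\ge 0}$. The polynomials
that send $(a_n)$ to a bounded sequence form an ideal. If this ideal is non-zero,
$(a_n)$ is a \emph{nearly linear recurrence sequence} (nlrs), and the monic
generator is its \emph{characteristic polynomial}. We call the roots of this
polynomial the roots of $(a_n)$. They have modulus at least $1$
\cite[Lemma 2.1]{AEP}.

Theorem 1.1 of \cite{AEP} is a Binet-type formula for nlrs with simple roots.
Multiple roots were left aside because the Diophantine application could not
handle them \cite[Remark 2.1]{AEP}. We begin with the general formula.

\begin{theorem}\label{binet}
Let $(a_n)$ be an nlrs. Let $\alpha_1,\dots,\alpha_{r'}$ be its distinct roots of
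modulus $>1$, with multiplicities $\mu_1,\dots,\mu_{r'}$. Let $\kappa$ be the
largest multiplicity of a root of modulus $1$, with $\kappa=0$ if there is none.
Then there are unique polynomials $g_i\in\C[x]$ such that
\[
a_n=g_1(n)\alpha_1^n+\dots+g_{r'}(n)\alpha_{r'}^n+O(n^{\kappa})\qquad(n\ge1),
\]
and $g_i$ is non-zero of degree exactly $\mu_i-1$.
\end{theorem}

Our main concern is the equation
\begin{equation}\label{a=b}
a_k=b_m
\end{equation}
for two nlrs, and the number of common values
\[
V(N)=\#\big(\{a_0,\dots,a_N\}\cap\{b_0,\dots,b_N\}\big).
\]
Equation \eqref{a=b} can have infinitely many solutions even for integer sequences
growing like $2^n$ and $3^n$ \cite[Theorem 4.1]{AEP}. The main Diophantine result
of \cite{AEP}, Theorem 4.3, shows that the solutions are sparse if each sequence
has a single root of maximal modulus, and these two roots are real, algebraic,
multiplicatively independent and of modulus $>1$. In that case two solutions with
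$K_0\le k_1<k_2$ satisfy
\begin{equation}\label{gap}
k_2>k_1+K_1\exp(K_2k_1),
\end{equation}
where $K_0,K_1,K_2$ are positive constants.

The proof starts from the Binet-type formula for simple roots. It removes the
unknown, possibly transcendental, coefficients by comparing two solutions, and then
applies Baker's theory. With a multiple root, or with several roots of maximal
modulus, eliminating the coefficients leaves a sum of three or more terms, and this
method breaks down. In fact \eqref{gap} is false in this generality
(Remark \ref{examples}). We know of no earlier bound for $V(N)$ here; the later
paper \cite{SW} on nlrs is about positivity.

We call the roots of maximal modulus \emph{leading}. An nlrs is
\emph{non-degenerate} if it has a root of modulus $>1$ and no quotient of two
distinct leading roots is a root of unity. Let $(a_n)$, $(b_n)$ be non-degenerate.
Denote the leading roots of $(a_n)$ by $\alpha_1,\dots,\alpha_r$, their
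multiplicities by $\mu_i$ and their modulus by $\rho_a$. Denote those of $(b_n)$ by
$\beta_1,\dots,\beta_s$, with multiplicities $\nu_j$ and modulus $\rho_b$. The
sequences are \emph{related} if $r=s$ and, after renumbering the $\beta_j$, there
are positive integers $p,q$ with
\begin{equation}\label{related}
\alpha_i^p=\beta_i^q\quad(i=1,\dots,r),\qquad \mu_1-\nu_1=\dots=\mu_r-\nu_r .
\end{equation}
They are \emph{strongly related} if moreover $\mu_i=\nu_i$ for all $i$. Our main
result is the following.

\begin{theorem}\label{main}
Let $(a_n)$, $(b_n)$ be non-degenerate nlrs with algebraic leading roots.
\begin{itemize}
\item[(i)] If they are not related, then $V(N)=O(\log\log N)$.
\item[(ii)] If they are strongly related, there is an integer $w$ such that the
solutions of \eqref{a=b} with $k,m\le N$ outside the line $qk-pm=w$ give only
$O(\log\log N)$ distinct values.
\item[(iii)] If they are related but not strongly related, then $V(N)=O(\log N)$.
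\end{itemize}
\end{theorem}

Part (i) applies in particular whenever $\rho_a$ and $\rho_b$ are multiplicatively
independent. Nothing is assumed about the other roots or about the arithmetic
nature of the terms. The line in (ii) is needed when $a_n=b_n$, and the bound in
(iii) is attained by $n2^n$ and $2^n$. Non-degeneracy cannot be omitted, since
$2^n+(-2)^n+\frac1{n+1}$ and $3^n+(-3)^n+\frac1{n+1}$ agree for all odd $n$.

We do not know whether $\log\log N$ is the true order in (i). Let $\log^*N$ be the
number of times the logarithm must be applied to $N$ to reach a value $\le1$. In
the special case treated in \cite{AEP}, inequality \eqref{gap} gives the stronger
bound $V(N)\le\log^*N+O(1)$, and we show in Remark \ref{examples} that this is
attained. We expect $O(\log^*N)$ to hold throughout (i), but cannot prove it. The
implied constants in Theorem \ref{main} depend on the sequences, and our proof does
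not make them effective.

Theorem \ref{binet} is proved in Section \ref{sec-binet}. Section \ref{sec-sums}
contains the main new ingredient, an estimate for small sums in a finitely
generated multiplicative group. Its proof uses neither the Subspace Theorem nor
logarithmic forms. In Section \ref{sec-growth} we deduce a substitute for the
Skolem--Mahler--Lech theorem for nlrs. In Section \ref{sec-common} we prove
Theorem \ref{main}. There we also show that, if the leading roots are not required
to be algebraic, the optimal bound in (i) is $o(N)$.

\section{Proof of Theorem \ref{binet}}\label{sec-binet}

Let $P$ be the characteristic polynomial of $(a_n)$ and $d$ its degree. Write
$P=P_0P_1$, where $P_1=\prod_i(x-\alpha_i)^{\mu_i}$. The recursion shows that $a_n$
grows at most exponentially, so $f(z)=\sum_{n\ge0}a_nz^{-n-1}$ converges for large
$|z|$. We have
\[
T(z):=P(z)f(z)=\sum_{n\ge-d}e_nz^{-n-1},
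\]
where $(e_n)_{n\ge0}$ is the image of $(a_n)$ under $P$, and hence is bounded. Thus
$f=T/P$ is meromorphic for $|z|>1$. Integrating $z^nf(z)$ over a large circle and
shrinking the circle, we obtain
\[
a_n=\sum_{i=1}^{r'}\operatorname*{Res}_{z=\alpha_i}\frac{z^nT(z)}{P(z)}+u_n .
\]
Here $u_n$ is the coefficient of $z^{-n-1}$ in the Laurent expansion of $T/P$ on a
thin annulus $1<|z|<1+\varepsilon$. The residue at $\alpha_i$ has the form
$g_i(n)\alpha_i^n$ with $\deg g_i<\mu_i$.

Write $1/P=\sum_{l\in\Z}w_lz^{-l}$ on this annulus. By partial fractions, $w_l$
decays exponentially as $l\to-\infty$. For $l\ge1$ we have $w_l=O(l^{\kappa-1})$ if
$\kappa\ge1$, and $w_l=0$ if $\kappa=0$. Hence
$u_n=\sum_{l\le n+d}w_le_{n-l}=O(n^\kappa)$.

The same argument shows that the Laurent coefficients of $T/P_1=P_0T/P$ are
bounded. So $P_0$ sends $(u_n)$ to a bounded sequence. It follows that
$P_0\prod_i(x-\alpha_i)^{1+\deg g_i}$, where $\deg0=-1$, sends $(a_n)$ to a bounded
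sequence. This polynomial is therefore divisible by $P$, which gives
$\deg g_i=\mu_i-1$.

Finally, if polynomials $q_i$ are not all zero, then
$\sum_n\big(\sum_iq_i(n)\alpha_i^n\big)z^{-n-1}$ has a pole in $|z|>1$, so its
coefficients are not $O(n^\kappa)$. This proves uniqueness. \qed

\section{On small sums in a multiplicative group}\label{sec-sums}

Fix non-zero algebraic numbers $\xi_1,\dots,\xi_\ell\in\C$, where $\ell\ge1$, and
put
\[
\Gamma(H)=\{\xi_1^{w_1}\cdots\xi_\ell^{w_\ell}:\ w_i\in\Z,\ |w_i|\le H\}.
\]

\begin{theorem}\label{sums}
For every $t\ge1$ there is $C\ge1$, depending only on $t$ and
$\xi_1,\dots,\xi_\ell$, with the following property. For an integer $R\ge2$, call a
positive integer $H$ \emph{$R$-exceptional} if there is a non-empty sum
$\sum_ic_ix_i$ of at most $t$ terms, with $c_i\in\Z$ and $x_i\in\Gamma(H)$, such
that no non-empty subsum vanishes and
\[
\log\sum_i|c_i|\le \frac H{R^{C}},\qquad
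0<\Big|\sum_ic_ix_i\Big|\le e^{-H/R}\max_i|x_i| .
\]
Then the $R$-exceptional integers lie in at most $t\ell$ intervals of the form
$[U,R^CU]$.
\end{theorem}

For fixed $R$ the theorem gives a finiteness statement of the kind that Evertse
\cite{Ev84} and van der Poorten and Schlickewei \cite{PS} derived from the Subspace
Theorem. Computable bounds in such statements were recently deduced by Baccetti
\cite{Bac} and by He and Jian \cite{HJ} from a preprint of OpenAI on Vojta's
conjecture, without a rate in terms of $R$. What we need is uniformity in $R$. The
formulation by intervals is modelled on the quantitative Subspace Theorem of
Evertse and Ferretti \cite{EF}, where the number of intervals grows like a power of
$R$.

The proof follows the Thue--Siegel--Roth method. The idea that a group structure
allows one to work with a fixed number of approximations, however weak they are,
goes back to Vojta \cite{Vo} and Faltings \cite{Fa}; see R\'emond \cite{Re} for
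Vojta's method on tori. We implement it by restricting the monomials of the
auxiliary polynomial. Our first lemma is a weak form of Faltings' Product Theorem
\cite{Fa}, \cite{Ev95}, which we prove directly.

For a non-zero polynomial $A\in\C[X_1,\dots,X_n]$, let $\deg A$ be its total
degree, $\deg_iA$ its degree in $X_i$, $L(A)$ the sum of the moduli of its
coefficients, and $M(A)$ its Mahler measure. Recall from \cite{Ma} that $M$ is
multiplicative and that, if $A$ has integer coefficients,
\[
1\le M(A)\le L(A)\le2^{\deg_1A+\dots+\deg_nA}M(A).
\]
Fix $\bx\in\C^n$, positive weights $d_1,\dots,d_n$, and
$d_0\ge\max(d_1,\dots,d_n)$. Write
$A(\bx+\bX)=\sum_{\bi}A_{\bi}(\bx)\bX^{\bi}$, and define the \emph{index} and the
\emph{size} of $A$ by
\[
\ind A=\min\Big\{\sum_{k=1}^n\frac{i_k}{d_k}:\ A_{\bi}(\bx)\ne0\Big\},\qquad
\sz A=\frac{\log M(A)}{d_0}+\sum_{k=1}^n\frac{\deg_kA}{d_k}.
\]
The index is a valuation, with $\ind0=\infty$. On non-zero integer polynomials the
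size is non-negative, $\sz(AB)=\sz A+\sz B$, and
\begin{equation}\label{length}
\log L(A)\le d_0\sz A .
\end{equation}

\begin{lemma}\label{roth}
Let $0<\sigma\le1$, and let $A\in\Z[X_1,\dots,X_n]$ be non-zero with $A(\bx)=0$ and
$\ind A\ge\sigma\sz A$. Then there is a non-zero $G\in\Z[X_1,\dots,X_n]$ with
$G(\bx)=0$ such that
\[
d_i\sz G\le(40/\sigma)^{2^n}
\]
for every variable $X_i$ occurring in $G$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being vacuous. By additivity of index and
size, one of the irreducible factors of $A$ vanishing at $\bx$ satisfies the same
hypothesis. So we assume that $A$ is irreducible. Let $X_i$ have the largest weight
among the variables occurring in $A$, and put $a=\deg_iA$ and $\mu=\ind A$. If
$\mu d_i<2$, then $d_i\sz A<2/\sigma$ and we take $G=A$.

Suppose that $\mu d_i\ge2$. Let $S$ be the resultant of $A$ and
$A'=\partial A/\partial X_i$ with respect to $X_i$. It is non-zero because $A$ is
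irreducible. The Sylvester determinant, which has order $2a-1$, gives
$\deg_kS\le2a\deg_kA$ and $L(S)\le a^aL(A)^{2a}$. By \eqref{length} and
$\log a\le a\le d_0\sz A$, we get
\[
\sz S\le5a\sz A .
\]

The resultant is unchanged if we compute it in the variable $T=X_i-x_i$. The rows
of the Sylvester matrix are then the coefficient vectors of polynomials $T^kA$ and
$T^kA'$, all of index at least $\mu-1/d_i$. So the entries in the column belonging
to $T^l$ have index at least $\mu-(l+1)/d_i$. The number of columns in which all
entries have index at least $\mu/2$ is therefore at least
\[
\min\big(2a-1,\lfloor\mu d_i/2\rfloor\big)\ge\min(a,\mu d_i/4)\ge\sigma a/4,
\]
where we used $\mu d_i\ge\sigma d_i\sz A\ge\sigma a$. Hence $S(\bx)=0$ and
\[
\ind S\ge\frac{\sigma a\mu}8\ge\frac{\sigma^2a}{8}\sz A\ge\frac{\sigma^2}{40}\sz S .
\]
As $S$ does not involve $X_i$, the induction hypothesis with $\sigma^2/40$ in place
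of $\sigma$ gives the assertion.
\end{proof}

The second lemma uses a polynomial relation to remove a variable from a small
non-zero value.

\begin{lemma}\label{elim}
Let $\Delta,\lambda\ge1$, and let $\bx\in\C^n$ satisfy $|x_i|\le e^\lambda$ for all
$i$. Let $F,G\in\Z[X_1,\dots,X_n]$ be non-zero, of degree at most $\Delta$, with
$L(F),L(G)\le e^\lambda$. Assume that $G(\bx)=0$ and $0<|F(\bx)|\le1$. Then there
is an integer polynomial $\tilde F$ in $n-1$ of the variables such that
\[
\deg \tilde F\le2\Delta^2,\qquad\log L(\tilde F)\le3\Delta\lambda,\qquad
0<|\tilde F(\bx)|\le e^{5\Delta^2\lambda}|F(\bx)| .
\]
\end{lemma}

\begin{proof}
Let $i\ge1$ be minimal such that $G(x_1,\dots,x_i,X_{i+1},\dots,X_n)$ is
identically zero. Viewed as a polynomial in $X_{i+1},\dots,X_n$, $G$ has a
coefficient $G_1\in\Z[X_1,\dots,X_i]$ for which $G_1(x_1,\dots,x_{i-1},X_i)$ is a
non-zero polynomial with the root $x_i$. Delete from $G_1$ the powers of $X_i$
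whose coefficients vanish at $\bx$. Then its leading coefficient in $X_i$ does not
vanish at $\bx$.

Let $\Phi=\sum_k\Phi_kY^k$ be the resultant of $G_1$ and $Y-F$ with respect to
$X_i$. The Sylvester determinant gives $\deg\Phi_k\le2\Delta^2$ and
\[
L(\Phi)\le L(G_1)^\Delta(1+L(F))^\Delta\le e^{3\Delta\lambda}.
\]
The polynomial $\sum_k\Phi_k(\bx)Y^k$ is a non-zero constant times
\[
\prod_\omega\big(Y-F(x_1,\dots,x_{i-1},\omega,x_{i+1},\dots,x_n)\big),
\]
where $\omega$ runs through the roots of $G_1(x_1,\dots,x_{i-1},X_i)$. So it is
non-zero and vanishes at $y=F(\bx)\ne0$. If $k$ is minimal with
$\Phi_k(\bx)\neq0$, then
\[
|\Phi_k(\bx)|=\Big|\sum_{l>k}\Phi_l(\bx)y^{l-k}\Big|
\le|y|\,L(\Phi)\,e^{2\Delta^2\lambda}.
\]
We take $\tilde F=\Phi_k$.
\end{proof}

The next lemma is the heart of the proof. In the rest of this section, $m=\ell+1$.

\begin{lemma}\label{chain}
For every $n\ge0$ there is a positive integer $E(n)$, depending only on $n$ and
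$\xi_1,\dots,\xi_\ell$, with the following property. Let $R\ge2$ be an integer, let
$Q\ge R^{E(n)}$, and let $H_1,\dots,H_m$ be integers with $H_1\ge Q$ and
$H_{j+1}\ge QH_j$. Let $\bx_j$ be a tuple of $n_j\ge0$ elements of $\Gamma(H_j)$,
where $n_1+\dots+n_m\le n$, and let $F_j$ be an integer polynomial in a block
$\bX_j$ of $n_j$ variables. Then the conditions
\begin{equation}\label{system}
\begin{gathered}
\deg F_j\le R,\qquad \log L(F_j)\le H_j/Q,\qquad 0<|F_j(\bx_j)|\le e^{-H_j/R},\\
\big|\log|x|\big|\le H_j/Q\ \text{ for every entry $x$ of }\bx_j
\end{gathered}
\end{equation}
cannot hold for all $j=1,\dots,m$.
\end{lemma}

\begin{proof}
Assume \eqref{system} for all $j$. No $F_j$ is constant, since
$0<|F_j(\bx_j)|<1$. This settles $n=0$, and we proceed by induction on $n$.

Conditions \eqref{system} persist when $R$ is increased. Replacing $R$ by a fixed
power, we may therefore assume that $R$ is large in terms of $n$ and the $\xi_i$.
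By the choice of $E(n)$ we may then assume that $Q$ exceeds any fixed power of $R$.
Below, $C_0,C_1,\dots$ are positive integers depending only on $n$ and the $\xi_i$,
and $\bx=(\bx_1,\dots,\bx_m)$. Put
\[
\sigma=R^{-3\ell-2},\qquad J=R^2/\sigma,\qquad\delta=\tfrac12J^{-\ell}.
\]
Since $m=\ell+1$, we have
\begin{equation}\label{count}
(nR\sigma)^m=n^mR^{-1}J^{-\ell}\le\delta .
\end{equation}
Choose a multiple $D$ of $\sigma^{-1}H_1\cdots H_m$ so large that
$D^n\le e^{D/Q}$. Give each variable of $\bX_j$ the weight $d_j=D/H_j$, and put
$u_j=\sigma d_j$. These numbers are integers, and $d_j\le D/Q$.

\smallskip
\emph{Step 1: the auxiliary polynomial.}
Let $\mathcal W_j$ be the space of rational polynomials in $\bX_j$ of degree $<d_j$
in each variable. The products of $F_j^{u_j}$ with the monomials of degree
$<(1-R\sigma)d_j$ in each variable are linearly independent elements of
$\mathcal W_j$. Complete them to a basis by adding monomials. The added monomials
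form a proportion $1-(1-R\sigma)^{n_j}\le nR\sigma$ of this basis.

The products of one basis element from each $\mathcal W_j$ form a basis of
$\mathcal W=\mathcal W_1\otimes\dots\otimes\mathcal W_m$, whose dimension
$\mathcal N$ is at most $e^{D/Q}$. Let $\mathcal B$ be the set of those products in
which not all factors are added monomials. By \eqref{count},
$\#\mathcal B\ge(1-\delta)\mathcal N$. Each $\phi\in\mathcal B$ has the form
$\phi=F_j^{u_j}\psi$ for some $j$ and some $\psi\in\mathcal W$, with
\[
L(\phi),\,L(\psi)\le\prod_{i=1}^mL(F_i)^{u_i}\le e^{m\sigma D/Q}\le e^{D/Q}.
\]

Fix for each entry of $\bx_j$ a representation as a product of powers of the
$\xi_i$ with exponents bounded by $H_j$. This assigns to each monomial
$\bX^{\be}\in\mathcal W$ an exponent vector for $\bx^{\be}$, lying in
$[-nD,nD]^\ell$. Cut this cube into $J^\ell$ equal cubes. By the box principle
there is a set $\mathcal E$ of at least $2\delta\mathcal N$ such exponents $\be$
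with
\begin{equation}\label{close}
\bx^{\be-\be'}\in\Gamma(2nD/J)\qquad\text{for all }\be,\be'\in\mathcal E .
\end{equation}

We look for $A=\sum_{\phi\in\mathcal B}z_\phi\phi$ in which only monomials
$\bX^{\be}$ with $\be\in\mathcal E$ occur. This is a system of at most
$(1-2\delta)\mathcal N$ linear equations in at least $(1-\delta)\mathcal N$
unknowns, with integer coefficients bounded by $e^{D/Q}$. By Siegel's lemma
\cite[Lemma 2.9.1]{BG} it has a non-zero integer solution with
$|z_\phi|\le(\mathcal Ne^{D/Q})^{1/\delta}$. Then $A\ne0$, and
\begin{equation}\label{heightA}
\log\sum_\phi|z_\phi|\le R^{C_1}D/Q,\qquad\log L(A)\le R^{C_1}D/Q .
\end{equation}

\smallskip
\emph{Step 2: the index of $A$ at $\bx$ is at least $\sigma/2$.}
Let $\bi$ be a multi-index whose entries, divided by the corresponding weights,
have sum $<\sigma/2$. Its total order in the block $\bX_j$ is then less than
$u_j/2$.

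Take $\phi=F_j^{u_j}\psi\in\mathcal B$ and write $F_j(\bx_j+\bX_j)=y+F^*$, where
$y=F_j(\bx_j)$ and $F^*$ has no constant term. In the binomial expansion of
$(y+F^*)^{u_j}$, only terms in which $y$ has exponent $>u_j/2$ contribute to
$\phi_{\bi}(\bx)$. Therefore
\[
|\phi_{\bi}(\bx)|\le|y|^{u_j/2}\big(1+L(F^*)\big)^{u_j}L\big(\psi(\bx+\bX)\big).
\]
Every entry $x$ of every $\bx_i$ satisfies $1+|x|\le e^{2H_i/Q}$. So the second
factor is at most $e^{(2R+2)\sigma D/Q}\le e^{D/Q}$, and the third is at most
$e^{(2n+1)D/Q}$. With \eqref{heightA} this gives
\begin{equation}\label{upper}
|A_{\bi}(\bx)|\le\exp\Big(-\frac{\sigma D}{2R}+\frac{R^{C_2}D}Q\Big).
\end{equation}

On the other hand, a non-zero number $\Theta=\sum c_iy_i$ with $c_i\in\Z$ and
$y_i\in\Gamma(W)$ satisfies Liouville's inequality
\[
\log|\Theta|\ge-C_0\Big(W+\log\sum|c_i|\Big).
\]
Indeed, $\Theta$ lies in a fixed number field, has a denominator $e^{O(W)}$, and
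its conjugates have modulus at most $e^{O(W)}\sum|c_i|$. Fix $\be'\in\mathcal E$
and write $A=\sum_{\be\in\mathcal E}c_{\be}\bX^{\be}$. If $A_{\bi}(\bx)\ne0$, we
apply the inequality to
\[
\Theta=\bx^{\bi-\be'}A_{\bi}(\bx)
=\sum_{\be\in\mathcal E}c_{\be}\binom{\be}{\bi}\bx^{\be-\be'} .
\]
By \eqref{close} we can take $W=2nD/J=2n\sigma D/R^2$. Both $\binom{\be}{\bi}$ and
$|\bx^{\bi-\be'}|$ are at most $e^{nD/Q}$. Hence
\[
|A_{\bi}(\bx)|\ge\exp\Big(-\frac{2nC_0\sigma D}{R^2}-\frac{R^{C_3}D}Q\Big).
\]
This contradicts \eqref{upper} when $R\ge8nC_0$ and
$Q>4R(R^{C_2}+R^{C_3})/\sigma$. So $A_{\bi}(\bx)=0$.

\smallskip
\emph{Step 3: removal of a variable.}
Take $d_0=R^{C_1}D/Q$. Then $\sz A\le n+1$, and Lemma \ref{roth} applies with
$\sigma/(2n+2)$ in place of $\sigma$. Let $G$ be the resulting polynomial, and let
$j$ be minimal such that a variable of $\bX_j$ occurs in $G$. Then
$\sz G\le R^{C_4}/d_j$. The degree of $G$ in a variable of a later block is at most
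$d_{j+1}\sz G\le R^{C_4}/Q<1$. Hence $G\in\Z[\bX_j]$, and by \eqref{length},
\[
G(\bx_j)=0,\qquad\deg G\le\Delta,\qquad\log L(G)\le\Delta H_j/Q,
\]
where $\Delta=R^{C_1+C_4}$.

Apply Lemma \ref{elim} to $F_j$ and $G$ with $\lambda=\Delta H_j/Q$, and put
$R'=3\Delta^2$ and $Q'=Q/R'$. We obtain a polynomial $\tilde F$ in $n_j-1$
variables with $\deg\tilde F\le R'$ and $\log L(\tilde F)\le H_j/Q'$. If
$Q\ge10R\Delta^3$, then also
\[
0<|\tilde F(\bx_j)|\le\exp\big(5\Delta^3H_j/Q-H_j/R\big)\le e^{-H_j/R'} .
\]
Replace $F_j$ by $\tilde F$ and delete the unused entry of $\bx_j$. Now
\eqref{system} holds for all blocks with $R',Q'$ in place of $R,Q$, and with at
most $n-1$ variables. If $E(n)$ is large enough, then $Q'\ge (R')^{E(n-1)}$,
contrary to the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
Put $R_1=R$ and $R_{\tau+1}=(4R_\tau)^{E(tm)}$ for $\tau=1,\dots,t$. Choose $C$,
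independent of $R$, such that $R_{t+1}\le R^C$.

Let $H$ be $R$-exceptional, with associated sum $\sum c_ix_i$. This sum has at
least two terms, so $H\ge R^C\log2$ and $2H\ge R^C$. Assume that $|x_1|$ is maximal
and put $y_i=x_i/x_1\in\Gamma(2H)$. One of the $t$ intervals
$(H/R_{\tau+1},H/R_\tau]$ contains none of the numbers $-\log|y_i|$. Choose such a
$\tau$ and call it the type of $H$. Let $I$ be the set of $i$ with
$-\log|y_i|\le H/R_{\tau+1}$. Since $1\in I$ and no subsum vanishes,
\[
0<\Big|\sum_{i\in I}c_iy_i\Big|\le e^{-H/R}+e^{-H/R_\tau}\sum_{i\notin I}|c_i|
\le e^{-H/R_\tau}\sum_i|c_i|\le e^{-H/(2R_\tau)} .
\]
So the form $\sum_{i\in I}c_iX_i$ and the tuple $(y_i)_{i\in I}$ satisfy
\eqref{system}, with $2H$, $4R_\tau$, $R_{\tau+1}$ in place of $H_j$, $R$, $Q$.

By Lemma \ref{chain}, there are no $\ell+1$ exceptional integers of type $\tau$
each of which is at least $R_{\tau+1}$ times the previous one. Choosing at each
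step the least integer of type $\tau$ not yet covered, we cover all of them by
$\ell$ intervals $[U,R_{\tau+1}U]$. There are $t$ types.
\end{proof}

\section{On the growth of nlrs}\label{sec-growth}

The Skolem--Mahler--Lech theorem fails for nlrs: a non-degenerate nlrs can vanish
infinitely often, as the proof of \cite[Corollary 3.3]{AEP} shows. We prove that
zeros, and more generally terms of abnormally small size, are very rare.

\begin{theorem}\label{growth}
Let $(a_n)$ be a non-degenerate nlrs with algebraic leading roots, and let
$0<\theta<\rho_a$. Then $|a_n|\le\theta^n$ holds for only $O(\log\log N)$ indices
$n\le N$.
\end{theorem}

Besides Theorem \ref{sums} we use the following result of Schlickewei and Schmidt
\cite[Theorem 1]{SS00}. The essential point is that the bound does not depend on
the coefficients.

\begin{theorem}\label{SS}
Let $K$ be a number field, let $f_1,\dots,f_u\in K[z_1,\dots,z_n]$ be non-zero, and
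let $\chi_1,\dots,\chi_u\colon\Z^n\to K^*$ be homomorphisms. For a partition
$\mathcal P$ of $\{1,\dots,u\}$, let $S(\mathcal P)$ be the set of $\bz\in\Z^n$
which satisfy
\[
\sum_{i\in I}f_i(\bz)\chi_i(\bz)=0\qquad\text{for all }I\in\mathcal P,
\]
but do not satisfy the corresponding system for any proper refinement of
$\mathcal P$. Let $G(\mathcal P)$ be the group of $\bz\in\Z^n$ such that
$\chi_i(\bz)=\chi_j(\bz)$ whenever $i,j$ lie in the same block. If
$G(\mathcal P)=\{0\}$, then $\#S(\mathcal P)$ is bounded in terms of $n$, $u$,
$[K:\Q]$ and the degrees of the $f_i$.
\end{theorem}

We fix notation for two non-degenerate nlrs $(a_n)$, $(b_n)$; for
Theorem \ref{growth} take $b_n=a_n$. By Theorem \ref{binet} there is $0<\eta<1$
such that
\begin{equation}\label{leading}
a_k=a_k^*+O\big(\rho_a^{(1-\eta)k}\big),\qquad
b_m=b_m^*+O\big(\rho_b^{(1-\eta)m}\big),
\end{equation}
where
\[
a_k^*=\sum_{i=1}^rg_i(k)\alpha_i^k,\qquad b_m^*=\sum_{j=1}^sh_j(m)\beta_j^m,
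\]
$\deg g_i=\mu_i-1$ and $\deg h_j=\nu_j-1$. Put
$t=\mu_1+\dots+\mu_r+\nu_1+\dots+\nu_s$.

Assume that the leading roots are algebraic. Let $\xi_1,\dots,\xi_\ell$ be the list
$\alpha_1,\dots,\alpha_r$, $\beta_1,\dots,\beta_s$, $\rho_a,\rho_b$, and let
$K=\Q(\sqrt{-1},\xi_1,\dots,\xi_\ell)$. This number field is dense in $\C$. We use
Theorem \ref{sums} for sums of at most $t!$ terms, and denote its constant by $C$.

Call an integer $Y$ \emph{$R$-regular} if $Y\ge R^{2C}$ and $tY$ is not
$R$-exceptional. We consider only $R\ge R_0$, where the integer $R_0$ is
sufficiently large in terms of the sequences, and of $\theta$ in
Theorem \ref{growth}. If $Y$ is $R$-regular, we call $(Y/\sqrt R,Y]$ a
\emph{window}, and put
\[
Z=Y/R,\qquad\text{so that}\quad Z\ge Y/R^C\ge\sqrt Y\ge R_0 .
\]
Implied constants do not depend on $R$ or $Y$.

\begin{lemma}\label{cover}
There is $N_0$ such that the integers in $(N_0,N]$ can be covered by
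$O(\log\log N)$ windows.
\end{lemma}

\begin{proof}
By Theorem \ref{sums}, the positive integers that are not $R$-regular lie in
$t!\,\ell+1$ intervals $[U,R^{2C}U]$. In particular, all integers beyond some $N_0$
are $R_0$-regular. For $Y>N_0$ let $R(Y)$ be the largest $R$ in the sequence
$R_0,R_0^2,R_0^4,\dots$ for which $Y$ is $R$-regular. Put $Y_0=N$ and
$Y_{i+1}=\lfloor Y_i/\sqrt{R(Y_i)}\rfloor$, as long as $Y_i>N_0$. The corresponding
windows cover the integers in $(N_0,N]$.

Fix $R$ in the sequence. The $Y_i$ with $R(Y_i)=R$ are not $R^2$-regular, so they
lie in $t!\,\ell+1$ intervals $[U,R^{4C}U]$. Any two of them differ by a factor of
at least $\sqrt R$. Hence there are at most $(t!\,\ell+1)(8C+1)$ of them. Since
$R(Y_i)\le N$, only $O(\log\log N)$ values of $R$ occur.
\end{proof}

At a regular scale, approximate linear relations can be replaced by exact ones.

\begin{lemma}\label{exact}
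Let $Y$ be $R$-regular, $\lambda\ge0$ and $t'\le t$. Let
$\mathcal V\subset K^{t'}$ be a set of vectors whose entries have the form $cx$,
with
\[
c\in\Z,\quad|c|\le Y^t,\qquad x\in\Gamma(Y),\quad\big|\log|x|\big|\le\lambda Z .
\]
Suppose that $\bg\in\C^{t'}$ satisfies $|\bg\cdot\bv|\le e^{-3t(\lambda+1)Z}$ for
all $\bv\in\mathcal V$. Then there is $\tilde\bg\in K^{t'}$, whose coordinates
differ from those of $\bg$ by less than $e^{-Z}$, such that $\tilde\bg\cdot\bv=0$
for all $\bv\in\mathcal V$.
\end{lemma}

\begin{proof}
If $\mathcal V\subset\{0\}$, this follows from the density of $K$. Otherwise, form
a matrix whose rows are a maximal linearly independent subset of $\mathcal V$, and
choose a non-zero maximal minor $\Delta$. It is a sum of at most $t!$ terms $cx$
with $x\in\Gamma(tY)$ and $|x|\ge e^{-t\lambda Z}$, where
\[
\log\sum|c|\le\log(t!\,Y^{t^2})\le\sqrt Y\le tY/R^C .
\]
Delete a maximal vanishing subsum. Since $tY$ is not $R$-exceptional, we obtain
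$|\Delta|>e^{-t(\lambda+1)Z}$.

The cofactors of $\Delta$ have modulus at most $t!\,Y^{t^2}e^{t\lambda Z}$. By
Cramer's rule, we can make all products $\bg\cdot\bv$ vanish by changing the
coordinates of $\bg$ belonging to the columns of $\Delta$ by at most
\[
t\cdot t!\,Y^{t^2}e^{t\lambda Z}\cdot e^{t(\lambda+1)Z}\cdot
e^{-3t(\lambda+1)Z}<e^{-Z}.
\]
The space of complex vectors annihilating $\mathcal V$ has a basis in $K^{t'}$, so
its $K$-points are dense in it.
\end{proof}

\begin{lemma}\label{small}
If $Y$ is $R$-regular, there are only $O(1)$ integers $0\le k\le Y$ with
$|a_k^*|\le\rho_a^ke^{-3tZ}$. The same holds for $(b_m^*)$ and $\rho_b$.
\end{lemma}

\begin{proof}
For each such $k$ take the vector with entries $k^l\alpha_i^k\rho_a^{-k}$, where
$1\le i\le r$ and $0\le l<\mu_i$. Apply Lemma \ref{exact} with $\lambda=0$, and
with $\bg$ the vector of coefficients of the $g_i$. We obtain polynomials
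$\tilde g_i\in K[x]$ such that all these $k$ satisfy
$\sum_i\tilde g_i(k)\alpha_i^k=0$. As $Z$ is large, $\tilde g_i$ is non-zero of
degree $\mu_i-1$.

Now use Theorem \ref{SS} with $n=1$. If $\mathcal P$ has a block with at least two
elements, then $G(\mathcal P)=\{0\}$ by non-degeneracy. Otherwise $S(\mathcal P)$
consists of roots of $\tilde g_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
By \eqref{leading} there is $c>0$ such that $|a_k|\le\theta^k$ implies
$|a_k^*|\le\rho_a^ke^{-ck}$ for large $k$. In a window we have $k>Z\sqrt R$, and
hence $ck\ge3tZ$. By Lemma \ref{small}, each window contains $O(1)$ such indices.
Lemma \ref{cover} completes the proof.
\end{proof}

\section{Common values}\label{sec-common}

For lrs, the solutions of \eqref{a=b} were described by Laurent \cite{La} and by
Schlickewei and Schmidt \cite{SS95}, whose notion of related sequences we have
adapted. For nlrs with simple roots and multiplicatively dependent dominating
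roots, the exceptional line of Theorem \ref{main} (ii) appears in
\cite[Theorem 4.4]{AEP}.

We keep the notation of Section \ref{sec-growth}, and first set aside the solutions
in which the two sequences agree term by term. Suppose that the sequences are
related, and fix $p,q$ and the numbering in \eqref{related}. The ratio $p/q$ is
determined by $\rho_a,\rho_b$. By non-degeneracy, the numbering of the $\beta_j$ is
therefore determined by that of the $\alpha_i$. Given a large constant $k_0$, call
a pair $(k,m)$ \emph{special} if $k\ge k_0$ and
\begin{equation}\label{special}
\frac12\le\frac{k\log\rho_a}{m\log\rho_b}\le2,\qquad
\left|\log\Big|\frac{g_1(k)\alpha_1^k}{h_1(m)\beta_1^m}\Big|\right|\le k^{-2}.
\end{equation}
If the sequences are not related, no pair is called special.

\begin{lemma}\label{speciallemma}
Let the sequences be related and let $k_0$ be large enough. If they are strongly
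related, then $qk-pm$ has the same value for all special pairs. Otherwise there are
$O(\log N)$ special pairs with $k\le N$.
\end{lemma}

\begin{proof}
Write $\rho_a=\tau^q$, $\rho_b=\tau^p$ and $w=qk-pm$. For a special pair,
\begin{equation}\label{w}
\Big|\log|g_1(k)/h_1(m)|+w\log\tau\Big|\le k^{-2}.
\end{equation}
So $w=O(\log k)$, and $m/k\to q/p$ as $k\to\infty$. If $\mu_1=\nu_1$, then
$\log|g_1(k)/h_1(m)|$ tends to a finite limit, and for large $k_0$ the integer $w$
can take only one value.

Let $\mu_1\ne\nu_1$. There are $O(\log N)$ possible values of $w$, so it suffices
to show that each belongs to at most one special pair. Suppose that it belongs to
two, with first coordinates $k<k'$. Since $w=O(\log k)$, the function
\[
\psi(x)=\log|g_1(x)|-\log\big|h_1\big((qx-w)/p\big)\big|
\]
satisfies $|x\psi'(x)-(\mu_1-\nu_1)|\le\frac12$ for real $x\ge k$. Hence
$|\psi(k')-\psi(k)|\ge\frac12\log(1+1/k)>2k^{-2}$, contrary to \eqref{w}.
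\end{proof}

We fix such a $k_0$, and then take $R_0$ large in terms of $k_0$ as well.

\begin{proof}[Proof of Theorem \ref{main}]
Solutions of \eqref{a=b} giving distinct values have distinct $k$ and distinct $m$.
By Lemmas \ref{cover} and \ref{speciallemma} it is therefore enough to prove the
following claim. \emph{Let $\mathcal S$ be a set of solutions with pairwise
distinct $k$, pairwise distinct $m$, and $\max(k,m)$ in a given window
$(Y/\sqrt R,Y]$. Then all but $O(1)$ elements of $\mathcal S$ are special.}

By Lemma \ref{small} we may remove $O(1)$ elements and assume that
\begin{equation}\label{notsmall}
|a_k^*|>\rho_a^ke^{-3tZ},\qquad|b_m^*|>\rho_b^me^{-3tZ}
\end{equation}
on $\mathcal S$. For $(k,m)\in\mathcal S$ put $T=\max(\rho_a^k,\rho_b^m)$. Then
$\log T\gg\max(k,m)>Z\sqrt R$. By \eqref{leading} we have
$a_k^*-b_m^*=O(T^{1-\eta})$, so that
\begin{equation}\label{diff}
|a_k^*-b_m^*|\le Te^{-cZ\sqrt R}
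\end{equation}
with a constant $c>0$. As $R$ is large, \eqref{notsmall} and \eqref{diff} show that
both $|a_k^*|$ and $|b_m^*|$ exceed $\frac12Te^{-3tZ}$. On the other hand
$a_k^*=O(Y^t\rho_a^k)$ and $b_m^*=O(Y^t\rho_b^m)$. It follows that
\begin{equation}\label{balanced}
|k\log\rho_a-m\log\rho_b|\le4tZ .
\end{equation}
In particular $k,m\gg Z\sqrt R$, so $k\ge k_0$, and the first condition in
\eqref{special} holds.

To $(k,m)\in\mathcal S$ attach the vector with entries
\[
k^l\alpha_i^k\rho_a^{-k}\quad(0\le l<\mu_i),\qquad
-m^l\beta_j^m\rho_a^{-k}\quad(0\le l<\nu_j).
\]
Its product with the vector of coefficients of the $g_i$ and $h_j$ is
$\rho_a^{-k}(a_k^*-b_m^*)$. By \eqref{diff} and \eqref{balanced}, this has modulus
at most $\exp(4tZ-cZ\sqrt R)$. Hence Lemma \ref{exact} applies with $\lambda=4t$.
It gives $\tilde g_i,\tilde h_j\in K[x]$, of the same degrees as $g_i,h_j$, such
that
\begin{equation}\label{exacteq}
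\sum_{i=1}^r\tilde g_i(k)\alpha_i^k-\sum_{j=1}^s\tilde h_j(m)\beta_j^m=0
\qquad\text{for all }(k,m)\in\mathcal S .
\end{equation}
Since $k$ and $m$ are large, we also have on $\mathcal S$
\begin{equation}\label{perturb}
\tilde g_i(k)=g_i(k)\big(1+O(e^{-Z})\big)\ne0,\qquad
\tilde h_j(m)=h_j(m)\big(1+O(e^{-Z})\big)\ne0 .
\end{equation}

Apply Theorem \ref{SS} to \eqref{exacteq}. All but $O(1)$ elements of $\mathcal S$
lie in a set $S(\mathcal P)$ with $G(\mathcal P)\ne\{0\}$. Let $(k,m)$ be such an
element. By \eqref{perturb}, no block of $\mathcal P$ is a singleton. Take a
non-zero $(z_1,z_2)\in G(\mathcal P)$, and assume by symmetry that $z_1>0$. By
non-degeneracy no block contains two of the $\alpha_i$. So each $\alpha_i$ shares
its block with some $\beta_j$. Then $\alpha_i^{z_1}=\beta_j^{z_2}$, whence $z_2>0$,
and no block contains two of the $\beta_j$ either. Thus all blocks are pairs,
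$r=s$, and after renumbering
\[
\alpha_i^{z_1}=\beta_i^{z_2},\qquad
\tilde g_i(k)\alpha_i^k=\tilde h_i(m)\beta_i^m\qquad(i=1,\dots,r).
\]

Taking moduli and using \eqref{perturb} and $m\asymp k$, we get
$k^{\mu_i-\nu_i}\asymp\rho_b^m\rho_a^{-k}$ for every $i$. As $k$ is large,
$\mu_i-\nu_i$ does not depend on $i$, so the sequences are related. Finally, the
logarithm in \eqref{special} is $O(e^{-Z})$ by \eqref{perturb}. Since
$Z\ge\sqrt Y$, its modulus is at most $Y^{-2}\le k^{-2}$. Hence $(k,m)$ is special.
\end{proof}

We now drop the assumption that the leading roots are algebraic.

\begin{theorem}\label{complex}
\begin{itemize}
\item[(i)] If two non-degenerate nlrs are not strongly related, then $V(N)=o(N)$.
\item[(ii)] For every function $\psi(N)=o(N)$ there is a transcendental $\alpha>1$
such that the nlrs $a_n=\lfloor\alpha^n+\frac12\rfloor$ and $b_n=2^n$ satisfy
$V(N)>\psi(N)$ for infinitely many $N$.
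\end{itemize}
\end{theorem}

\begin{proof}
{\bf (i)} Szemer\'edi's theorem \cite{Sz}, applied to subintervals of fixed length,
gives the following. For each $\delta>0$ there is $W$ such that, for large $N$,
every set of at least $\delta N$ integers in $[0,N]$ contains a $t$-term arithmetic
progression with difference between $1$ and $W$.

Let $u=\max_i\deg g_i$ and $\zeta_i=\alpha_i/\rho_a$. Then
$a_kk^{-u}\rho_a^{-k}=\sum_{i=1}^r\gamma_i\zeta_i^k+o(1)$, where the $\gamma_i$ are
not all zero. For $p\ge1$ the $\zeta_i^p$ are distinct. By Vandermonde's
determinant, $\max_{0\le l<t}|\sum_i\gamma_i\zeta_i^{k+lp}|$ is therefore bounded
below by a positive constant, uniformly for $k\ge0$ and $1\le p\le W$.
Consequently, for each $\delta>0$ and large $N$, we have $|a_k|\asymp N^u\rho_a^k$
and $k\gg N$ for all but $\delta N$ indices $k\le N$. Here and below the implied
constants may depend on $\delta$. The analogous statement holds for $(b_m)$.

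Suppose that $V(N)\ge3\delta N$ for arbitrarily large $N$, and choose one solution
for each common value. At least $\delta N$ of these solutions satisfy the above
estimates for both sequences. Put $\vartheta=\log\rho_a/\log\rho_b$. For these
solutions, $m-\vartheta k$ is $O(\log N)$ and lies in an interval of length $O(1)$.
So for $\gg N$ of them it lies in an interval of length $\frac13$. Among these we
find $t$ solutions with first coordinates $k+lp$ $(0\le l<t)$, where $1\le p\ll1$.
The successive differences of their second coordinates are non-zero integers within
$\frac13$ of $\vartheta p$. So they are all equal to one integer $q$ with
$1\le q\ll1$. By \eqref{leading},
\[
\sum_i\alpha_i^kg_i(k+lp)(\alpha_i^p)^l-\sum_j\beta_j^mh_j(m+lq)(\beta_j^q)^l
=O(\rho_a^ke^{-cN})\qquad(0\le l<t)
\]
with $c>0$ independent of $N$.

Collect the terms with equal bases. The left-hand side becomes an exponential
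polynomial in $l$ of order at most $t$, which is determined linearly by these $t$
values. As there are finitely many possibilities for $(p,q)$, all its coefficients
are $O(\rho_a^ke^{-cN})$. But the leading coefficients of $\alpha_i^kg_i(k+lp)$ and
$\beta_j^mh_j(m+lq)$, as polynomials in $l$, have modulus at least
$\rho_a^kN^{-O(1)}$. The $\alpha_i^p$ are distinct, and so are the $\beta_j^q$.
Hence, for large $N$, each term of either sum is matched by a term of the other
with the same base and the same degree. So the sequences are strongly related.

{\bf (ii)} If $\alpha=2^{q/p}$ with positive integers $p,q$, then $a_{pl}=b_{ql}$
for all $l$. Hence $V(N)\ge N/\max(p,q)>\psi(N)$ for large $N$. For fixed $N$, the
finitely many equalities involved persist when $\alpha$ is moved slightly. So for
each $N_1$, the set of $\alpha>1$ with $V(N)>\psi(N)$ for some $N>N_1$ contains a
dense open subset of $(1,\infty)$. By Baire's theorem, the intersection of these
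sets contains a transcendental number.
\end{proof}

\begin{rem}\label{examples}
A quantitative form of the construction in \cite[Lemmas 4.1 and 4.2]{AEP} gives the
two examples announced in the introduction. Let $\alpha\in\C$ with $|\alpha|>1$,
and put $k_1=m_1=1$. Given $k_j,m_j$, let $Q=\lceil(2|\alpha|)^{k_j}\rceil$.
Dirichlet's theorem, applied to $\log|\alpha|/\log2$ and $(\arg\alpha)/2\pi$, gives
integers $p,q$ with $1\le p\le Q^2$ and $\alpha^p2^{-q}=\exp(O(1/Q))$. Put
$k_{j+1}=k_j+p$ and $m_{j+1}=m_j+q$. Then $2^{m_j}\alpha^{-k_j}$ converges to some
$\gamma\ne0$, with error $O((2|\alpha|)^{-k_j})$. Hence
\[
\gamma\alpha^{k_j}-2^{m_j}\to0,\qquad k_j<k_{j+1}\le e^{O(k_j)} .
\]
Let $a_n=\lfloor\operatorname{Re}(\gamma\alpha^n)+\frac12\rfloor$ and $b_n=2^n$.
These are nlrs with integer terms, and $a_{k_j}=b_{m_j}$ for large $j$. Therefore
\[
V(N)\ge\log^*N-O(1).
\]
For $\alpha=3$ this shows that the bound for $V(N)$ given by \eqref{gap} is sharp.
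For $\alpha=2+\sqrt{-1}$ the sequences are non-degenerate, and $\rho_a=\sqrt5$ and
$\rho_b=2$ are multiplicatively independent. But now also $a_{k_j+1}=b_{m_j+1}$ for
large $j$, because $\operatorname{Re}\alpha=2$. So \eqref{gap} can fail as soon as
one sequence has two leading roots.
\end{rem}

\end{document}
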